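\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{thmprime}{Theorem 1$'$}

\title{\bfseries Mobile vs.\ point guards: a three-coloring proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Gy\H{o}ri and Mezei on guards with rectangular vision. It states that a simple orthogonal polygon which can be covered by $m_V$ vertical mobile guards, and also by $m_H$ horizontal ones, can be covered by at most $\frac43(m_V+m_H-1)$ point guards. Thickening a connected system of $n$ patrols produces a polygon with $4(n-1)$ reflex vertices, and a three-coloring of these vertices gives the bound.
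\end{abstract}

\section{Introduction}

A simple orthogonal polygon with $n$ vertices can be covered by $\lfloor n/4\rfloor$ point guards, as Kahn, Klawe, and Kleitman~\cite{KKK} proved, and by $\lfloor(3n+4)/16\rfloor$ mobile guards, as Aggarwal~\cite{Ag} proved. Gy\H{o}ri and Mezei~\cite{GM} compared the two kinds of guards within a single gallery. They use rectangular vision, under which axis-parallel mobile guards are essentially the sliding cameras of Katz and Morgenstern~\cite{KM}. Their main result, Theorem~\ref{thm:main} below, bounds the number of point guards by the numbers of vertical and of horizontal mobile guards.

\medskip

The proof in~\cite{GM} (see also~\cite[Chapter~3]{MeThesis}) is the only one we know of. It has three cases, according to the connectivity of the intersection graph of the patrols. In the 2-connected case it refines the slices of the polygon, sorts their intersections into four types, and builds a ``hyperguard'' in five phases controlled by a weight function.

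\medskip

The goal of this paper is to replace that construction by a coloring argument in the style of Fisk~\cite{Fisk}. Thicken $n$ patrols whose union is connected, and fill in the holes. The resulting polygon has $4n$ convex vertices, hence $4n-4$ reflex ones. We put a guard on each reflex vertex, move certain triples of guards to a common point, and color the guards with three colors so that each color class suffices. The smallest class has at most $\frac43(n-1)$ members. No decomposition into blocks and no weights are needed.

\medskip

Several ingredients come from earlier work. Claim~\ref{claim:vision}, Lemmas~\ref{lemma:chordal} and~\ref{lemma:grid}, and the formulation of Theorem~1$'$ are adapted from~\cite{GM}. That paper also selects every third node of an auxiliary graph of paths and cycles, saves guards where this graph crosses itself, treats ``necks'' in the order given by a tree, and spends one guard on each additional component. Our graph $X$, loops, and links are counterparts of these devices. Our trees are the $R$-trees of Gy\H{o}ri, Hoffmann, Kriegel, and Shermer~\cite{GHKS}, and rooting two of them at a crossing also appears in~\cite{MeStars}. What is new is the count obtained by thickening, the coloring, and the separation argument that joins the components. All the lemmas we use are proved here.

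\section{Definitions and preliminaries}

A \textbf{rectilinear domain} is a compact region of the plane bounded by a simple polygon with axis-parallel sides. All rectangles are axis-parallel. Polygons have \textbf{vertices} and \textbf{sides}, and graphs have \textbf{nodes} and \textbf{edges}.

\medskip

A \textbf{chord} of a rectilinear domain $D$ is a horizontal or vertical segment in $D$ that meets $\partial D$ exactly in its two ends. Distinct parallel chords are disjoint. We take three elementary facts for granted. A chord cuts $D$ into two rectilinear domains. If a simple polygon lies in $D$, then so does the region it bounds. Finally, by the angle sum formula, $D$ has four more convex vertices than reflex ones; in particular, a domain without reflex vertices is a rectangle.

\medskip

A chord is \textbf{regular} if neither of its ends is a vertex. Thus the regular chords are the maximal axis-parallel segments in $D$ that contain no vertex. Two of them \textbf{cross} if they are perpendicular and meet. A point $x$ is \textbf{regular} if it lies on a horizontal regular chord $h(x)$ and on a vertical regular chord $v(x)$. Regular points are interior to $D$.

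\medskip

Two points \textbf{see} each other if some non-degenerate rectangle in $D$ contains both. As in~\cite{GM}, a \textbf{point $r$-guard} is a regular point, and a \textbf{mobile $r$-guard} is a segment of a regular chord. A set of guards is a \textbf{system} if every point of $D$ is seen from a point of some guard.

\begin{theorem}[Gy\H{o}ri and Mezei~\cite{GM}]\label{thm:main}
Let $m_V$, $m_H$, and $p$ be the smallest sizes of a system of vertical mobile, horizontal mobile, and point $r$-guards, respectively, in a rectilinear domain $D$. Then
\[ p\le\left\lfloor\frac{4(m_V+m_H-1)}{3}\right\rfloor. \]
\end{theorem}

Examples in~\cite{GM} attain this bound for every value of $m_V+m_H$.

\section{Translating the problem into the language of chords}

\begin{claim}\label{claim:vision}
Regular points $x$ and $y$ see each other if and only if $h(x)$ crosses $v(y)$ and $h(y)$ crosses $v(x)$. In this case their bounding box lies in the interior of $D$.
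\end{claim}
\begin{proof}
If a rectangle in $D$ contains $x$ and $y$, both pairs of chords meet in it. Conversely, if both pairs cross, then the boundary of the bounding box lies in the interior of $D$, and therefore so does the box. A degenerate box can then be enlarged slightly.
\end{proof}

In particular, vision between regular points is not affected by a sufficiently small displacement of either point.

\begin{lemma}\label{lemma:chordal}
In the intersection graph of a finite set of chords of a rectilinear domain $D$, every induced cycle has length four.
\end{lemma}
\begin{proof}
The intersection points of consecutive chords of an induced cycle are the vertices of a simple orthogonal polygon $\Gamma$, whose inside is interior to $D$. If the length is not four, $\Gamma$ has a reflex vertex $y$. Three quadrants at $y$ belong to $D$. So does the fourth, since otherwise the two chords at $y$ would run along $\partial D$. Hence the horizontal chord through $y$ continues into the inside of $\Gamma$. It cannot end there, so it meets a third vertical side of $\Gamma$, and the cycle is not induced.
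\end{proof}

A \textbf{crossing} of a set of regular chords is a point where two of them cross. A \textbf{grid} is a finite set of at least two regular chords whose union is connected.

\begin{lemma}\label{lemma:grid}
If $x$ is a regular point and both $h(x)$ and $v(x)$ cross members of a grid $K$, then $x$ sees a crossing of $K$.
\end{lemma}
\begin{proof}
If $h(x)$ or $v(x)$ belongs to $K$, take any crossing of $K$ on that chord. Otherwise take a shortest path, in the intersection graph of $K$, from a chord crossing $h(x)$ to a chord crossing $v(x)$. Together with $h(x)$ and $v(x)$ it forms an induced cycle. By Lemma~\ref{lemma:chordal} the path consists of two chords, and by Claim~\ref{claim:vision} their crossing is seen by $x$.
\end{proof}

We will prove the following statement. It is the stronger form of the theorem given in~\cite{GM}, with each slice replaced by its midline.

\begin{thmprime}
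Let $A$ be a grid in $D$, and let $M\subseteq A$ be such that every chord of $A$ crosses a chord of $M$. Then there is a set $Z$ of at most $\frac43(|M|-1)$ crossings of $A$ such that every crossing of $A$ is seen from $Z$.
\end{thmprime}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~1$'$]
Let $M$ consist of the regular chords carrying the guards of a smallest vertical and a smallest horizontal system. Every regular chord crosses a member of $M$, because its points are seen by guards perpendicular to it.

The lines spanned by the sides of $D$ divide $D$ into rectangular cells. Let $A$ consist of $M$ and the chords through the centers of the cells. The centers of two cells with a common side lie on a common chord. Each chord of $M$ spans the width or the height of some cell, so it crosses a chord through the center of that cell. Thus $A$ is a grid, and Theorem~1$'$ gives at most $\frac43(m_V+m_H-1)$ regular points that see all the centers.

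If a non-degenerate rectangle lies in $D$, the cells whose interiors it meets form a rectangle in $D$ containing it. So a point that sees the center of a cell sees the whole cell.
\end{proof}

\section{Proof of Theorem \texorpdfstring{1$'$}{1'}}

We first describe the polygon obtained by thickening a grid. We then use it to settle the case where $M$ is connected, and finally we add one guard for each further component of $M$.

\subsection{Thickening a grid}\label{sec:thick}

Let $K$ be a grid of $n$ chords. Replace each chord by a \textbf{bar}, a thin rectangle having the chord as its midline. We take the bars so thin that each is a union of regular chords parallel to its midline, and that two bars meet only if their midlines cross. A regular chord that meets a bar perpendicular to it then passes all the way across that bar. A point where long sides of two bars cross is called a \textbf{post}.

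\medskip

The outer boundary of the union of the bars is a simple orthogonal polygon. Let $P\subseteq D$ be the domain it bounds (Figure~\ref{fig:thick}). The reflex vertices of $P$ are posts, and its convex vertices are corners of bars. All $4n$ corners occur, because they lie on $\partial D$. Therefore
\begin{equation}\label{eq:count}
P\text{ has exactly }4n-4\text{ reflex vertices.}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\def\outline{(0,1)--(1,1)--(1,0)--(1.6,0)--(1.6,1)--(4.4,1)--(4.4,0)--(5,0)--(5,1)--(6,1)--(6,1.6)--(5,1.6)--(5,3.4)--(6,3.4)--(6,4)--(5,4)--(5,5)--(4.4,5)--(4.4,4)--(1.6,4)--(1.6,5)--(1,5)--(1,4)--(0,4)--(0,3.4)--(1,3.4)--(1,1.6)--(0,1.6)--cycle}
\begin{scope}
\filldraw[fill=black!10] \outline;
\fill[black!25] (1,1.6) rectangle (5,3.4);
\draw[thick] \outline;
\draw[dashed] (1,1.6)--(5,1.6) (1,3.4)--(5,3.4) (1,1)--(1.6,1) (4.4,1)--(5,1) (1,4)--(1.6,4) (4.4,4)--(5,4);
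\node at (3,2.5) {\small link};
\node at (3,1.3) {\small bar};
\node at (3,3.7) {\small bar};
\node at (1.3,4.5) {\scriptsize tip};
\end{scope}
\begin{scope}[shift={(8,0)}]
\filldraw[fill=black!10] \outline;
\draw[very thick] (1,3.4)--(5,3.4)--(5,4)--(4.4,4)--(4.4,1)--(5,1)--(5,1.6)--(1,1.6)--(1,1)--(1.6,1)--(1.6,4)--(1,4)--cycle;
\foreach \x/\y in {1/3.4,5/3.4,5/4,4.4/4,4.4/1,5/1,5/1.6,1/1.6,1/1,1.6/1,1.6/4,1/4}
  \fill (\x,\y) circle (2.5pt);
\filldraw[fill=white] (4.4,3.4) circle (3pt);
\node[below left] at (1,3.4) {$q_0$};
\node[below right] at (5,3.4) {$q_1$};
\node[above right] at (5,4) {$q_2$};
\node[above left] at (4.4,4) {$q_3$};
\node[below left] at (4.4,1) {$q_4$};
\node[below left] at (4.4,3.4) {$f$};
\end{scope}
\end{tikzpicture}
\caption{The domain $P$ for a grid of four chords. Left: $P$ cut along its horizontal diagonals. Right: the graph $X$, here a single 12-cycle, and one of its loops.}\label{fig:thick}
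\end{figure}

A \textbf{diagonal} is a chord of $P$ lying on a long side of a bar. A long side begins and ends along $\partial P$, and $\partial P$ can leave or rejoin it only at a reflex vertex. So every diagonal joins two reflex vertices, and every reflex vertex is an end of exactly one horizontal and one vertical diagonal. The reflex vertices and the diagonals thus form a graph $X$ which is a disjoint union of cycles.

\medskip

Cut $P$ along its horizontal diagonals. No reflex angle remains, so the pieces are rectangles. The horizontal bars are among them, and we call the other pieces \textbf{horizontal strips}. At either end, a diagonal splits the reflex angle into a straight angle on the side of its bar and a right angle on the other side. This gives the following property, whose vertical version is obtained in the same way.
\begin{itemize}
\item[(S)] Every diagonal $s$ is an entire side of a strip, and the two sides of this strip perpendicular to $s$ are entire sides of $P$.
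\end{itemize}
If the top or the bottom of a horizontal strip is not a diagonal, then it joins two convex vertices of $P$, and the strip is the tip of a vertical bar. The other horizontal strips lie between two diagonals, and we call them \textbf{links}. Thus every point of $P$ lies in a bar or in a link.

\medskip

Let $T_H$ be the graph on the horizontal chords of $K$ in which each link is an edge, joining the two chords whose bars it touches. It is connected because $P$ is. Each of its edges is a bridge, because the horizontal midline of a link cuts $P$ in two. Hence $T_H$ is a tree. Between two successive horizontal bars, a vertical chord of $K$ runs through a link, so:
\begin{itemize}
\item[(T)] Two horizontal chords of $K$ that follow each other along a vertical chord of $K$ are adjacent in $T_H$.
\end{itemize}

\subsection{\texorpdfstring{\boldmath $M$}{M} is connected}

If $M$ is a grid, then by Lemma~\ref{lemma:grid} every crossing of $A$ sees a crossing of $M$. In this case Theorem~1$'$ follows from the next lemma.

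\begin{lemma}\label{lemma:main}
Let $K$ be a grid of $n$ chords, and let $W$ be a finite set of regular points, each of which sees a crossing of $K$. Then all of $W$ is seen from some set of at most $\frac43(n-1)$ crossings of $K$.
\end{lemma}

The proof takes up the rest of this subsection. After a small displacement, the points of $W$ lie on no chord of $K$. Thicken $K$ using bars that avoid $W$. By Claim~\ref{claim:vision}, a crossing of $K$ and the four posts around it see the same regular points, so we may place our guards on posts.

\begin{claim}\label{claim:types}
Every $x\in W$ lies in a link or sees all points of the two diagonals at some reflex vertex of $P$.
\end{claim}
\begin{proof}
Suppose that $x$ is in no link, so that $x\notin P$. Let $q$ be a nearest post seen by $x$, and let $R$ be the bounding box of $x$ and $q$. Recall that $R$ is interior to $D$. A long side of a bar that meets $R$ therefore spans $R$, and contains a post on one of the two sides of $R$ at $q$. By the choice of $q$, this post is $q$. Hence $R$, with these two sides removed, meets the boundary of no bar. As it contains $x$, it lies outside $P$. So $q$ is a reflex vertex of $P$, and the two sides of $R$ at $q$ lie on $\partial P$.

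Let $s$ be a diagonal at $q$, and let $S$ be its strip. By (S), the side of $R$ at $q$ perpendicular to $s$ is part of a side of $S$. Thus $R\cup S$ contains the bounding box of $\{x\}\cup s$.
\end{proof}

\subsubsection{Removing loops}

A \textbf{loop} consists of four consecutive edges $q_0q_1$, $q_1q_2$, $q_2q_3$, $q_3q_4$ of a cycle of $X$ such that the first and the last have a common point $f$. We allow $q_0=q_4=f$. The point $f$ is a post, and $q_1q_2q_3f$ is a rectangle in $P$. We call $q_1,q_2,q_3$ the \textbf{inner nodes} of the loop.

Choose a maximal family of loops whose sets of inner nodes are pairwise disjoint. Let $X'$ be the graph obtained from $X$ by deleting their inner nodes.

\begin{claim}\label{claim:paths}
Every component of $X'$ is a path which, as a curve, does not intersect itself.
\end{claim}
\begin{proof}
Otherwise $X'$ has distinct consecutive edges $s_1,\dots,s_k$, with $k\ge3$, such that $s_1$ meets $s_k$. If $k$ is as small as possible, these chords of $P$ form an induced cycle in their intersection graph. Lemma~\ref{lemma:chordal}, applied to $P$, gives $k=4$. This is a loop that could be added to our family.
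\end{proof}

\subsubsection{Coloring the paths}

\begin{claim}\label{claim:color}
The nodes of $X'$ can be colored with three colors so that all three appear
\begin{itemize}
\item[(i)] on any three consecutive nodes of a path, and
\item[(ii)] on the corners of any link whose four corners belong to $X'$.
\end{itemize}
\end{claim}
\begin{proof}
Color each path $1,2,3,1,2,3,\dots$. Then (i) holds, and it continues to hold if the colors are permuted on any one path. Root $T_H$ arbitrarily, and go through the links in (ii) in order of increasing distance from the root.

Let $L$ be the current link. Its horizontal midline $m$ cuts $P$ into a near part, containing the root, and a far part. Let $s$ be the horizontal side of $L$ in the far part, and let $Q$ be the path of $X'$ containing $s$. A diagonal that meets $m$ is vertical and passes through the interior of $L$, so it meets $s$ at an interior point of $s$. By Claim~\ref{claim:paths}, no such diagonal belongs to $Q$. Thus $Q$ lies in the far part.

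It follows that $Q$ contains neither of the two near corners of $L$. It also contains no corner of an earlier link, since the links in the far part are farther from the root than $L$. The two near corners of $L$ are adjacent in $X'$, so they have different colors. Permute the colors on $Q$ so that an end of $s$ receives the third color. Now (ii) holds for $L$, and it still holds for the earlier links.
\end{proof}

\subsubsection{Placing the guards}

Put a guard on each node of $X'$, with the color of that node. For each chosen loop, put three guards, one of each color, on its point $f$. By~\eqref{eq:count} there are $4n-4$ guards in all, so the following claim completes the proof of Lemma~\ref{lemma:main}.

\begin{claim}
Every $x\in W$ sees a guard of each color.
\end{claim}
\begin{proof}
We go through the two cases of Claim~\ref{claim:types}.

Suppose that $x$ lies in a link $L$. If the corners of $L$ all belong to $X'$, we are done by (ii). Otherwise a horizontal side $s$ of $L$ is an edge of a chosen loop. If $s$ is its first or last edge, then $f\in L$. If not, $s$ is a common side of $L$ and the rectangle $q_1q_2q_3f$, so their union is a rectangle. Either way $x$ sees $f$.

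Suppose that $x$ sees both diagonals at a reflex vertex $q$. If $q$ and its two neighbors belong to $X'$, we are done by (i). Otherwise $q$ is one of the nodes $q_0,\dots,q_4$ of a chosen loop. If $q\ne q_2$, then $f$ lies on a diagonal at $q$, so $x$ sees $f$. If $q=q_2$, then $x$ sees $q_1$ and $q_3$. One of these is on $h(f)$ and the other is on $v(f)$, so $x$ sees $f$ by Claim~\ref{claim:vision}.
\end{proof}

\subsection{\texorpdfstring{\boldmath $M$}{M} has several connected components}

Let $M_1,\dots,M_t$ be the components of $M$. Each is a grid, since every chord of $M$ crosses another one. By Lemma~\ref{lemma:main}, there is a set $Z_i$ of at most $\frac43(|M_i|-1)$ crossings of $M_i$ that sees every crossing of $A$ seen by some crossing of $M_i$. Call a crossing of $A$ \textbf{stray} if it sees no crossing of $M$. We will cover the stray crossings with $t-1$ more guards.

\medskip

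Fix a crossing $o$ of $M_1$. A \textbf{route to $M_i$} is a polygonal curve in the union of $A$ that starts at $o$ and ends on a chord of $M_i$. A chord of $A$ \textbf{shields} $M_i$ if it crosses a chord of $M_i$ and meets every route to $M_i$.

\begin{claim}\label{claim:shield}
For each $i$ there is a crossing $z_i$ of $A$ such that both $h(z_i)$ and $v(z_i)$ shield $M_i$.
\end{claim}
\begin{proof}
Take the tree $T_H$ of the grid $A$, and root it at $h(o)$. By (T) and the connectedness of $M_i$, the horizontal chords that cross members of $M_i$ form a subtree. Let $h_i$ be its node nearest to the root. The first point of a route that lies on $M_i$ is a crossing of $A$ whose horizontal chord is in this subtree. By (T), the horizontal chords met up to that point form a walk in $T_H$ from the root to the subtree, so $h_i$ is among them. Thus $h_i$ shields $M_i$. By symmetry, so does some vertical chord $v_i$.

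Follow a route to $M_i$ until it first meets $h_i\cup v_i$, and continue to $M_i$ along the chord just reached. If $h_i$ and $v_i$ were disjoint, this new route would miss one of them. So they cross, and we let $z_i$ be their crossing.
\end{proof}

Note that $z_1=o$, because the single point $o$ is a route to $M_1$.

\begin{claim}\label{claim:stray}
Every stray crossing sees one of $z_2,\dots,z_t$.
\end{claim}
\begin{proof}
Let $x$ be stray, so that $x$ does not see $z_1$. Choose $i$ and $j$ such that $h(x)$ crosses a chord of $M_i$ and $v(x)$ crosses a chord of $M_j$. Suppose that $x$ sees neither $z_i$ nor $z_j$. By Claim~\ref{claim:vision}, some chord $c_i$ through $z_i$ and some chord $c_j$ through $z_j$ are disjoint from $h(x)\cup v(x)$.

The grids $M_i\cup\{c_i\}$ and $M_j\cup\{c_j\}$ have no point in common. Otherwise they would form a single grid, and by Lemma~\ref{lemma:grid} the point $x$ would see one of its crossings. By Claim~\ref{claim:vision} that crossing lies on neither $c_i$ nor $c_j$. It is therefore a crossing of $M$, although $x$ is stray.

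Follow a route to $M_i$ until it first meets $c_i\cup c_j$. If it has reached $c_i$, continue to $M_j$ along $c_i$, the chords of $M_i$, $h(x)$, and $v(x)$. This route to $M_j$ misses $c_j$. If it has reached $c_j$, we obtain in the same way a route to $M_i$ that misses $c_i$. Both outcomes contradict Claim~\ref{claim:shield}.
\end{proof}

Hence $Z=Z_1\cup\dots\cup Z_t\cup\{z_2,\dots,z_t\}$ sees every crossing of $A$, and
\[ |Z|\le\frac43(|M|-t)+(t-1)\le\frac43(|M|-1). \]
This proves Theorem~1$'$, and with it Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{9}
\small

\bibitem{Ag} A.~Aggarwal. \emph{The art gallery theorem: its variations, applications and algorithmic aspects}. PhD thesis, Johns Hopkins University, 1984.

\bibitem{Fisk} S.~Fisk. A short proof of Chv\'atal's watchman theorem. \emph{J. Combin. Theory Ser. B} 24 (1978), 374.

\bibitem{GHKS} E.~Gy\H{o}ri, F.~Hoffmann, K.~Kriegel, and T.~Shermer. Generalized guarding and partitioning for rectilinear polygons. \emph{Comput. Geom.} 6 (1996), 21--44.

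\bibitem{GM} E.~Gy\H{o}ri and T.~R.~Mezei. Mobile vs.\ point guards. \emph{Discrete Comput. Geom.} 61 (2019), 421--451. Corrected version: arXiv:1706.02619.

\bibitem{KKK} J.~Kahn, M.~Klawe, and D.~Kleitman. Traditional galleries require fewer watchmen. \emph{SIAM J. Algebraic Discrete Methods} 4 (1983), 194--206.

\bibitem{KM} M.~J.~Katz and G.~Morgenstern. Guarding orthogonal art galleries with sliding cameras. \emph{Internat. J. Comput. Geom. Appl.} 21 (2011), 241--250.

\bibitem{MeThesis} T.~R.~Mezei. \emph{Extremal solutions to some art gallery and terminal-pairability problems}. PhD thesis, Central European University, 2017. arXiv:1708.08691.

\bibitem{MeStars} T.~R.~Mezei. Covering simple orthogonal polygons with $r$-stars. arXiv:2304.13699, 2023.

\end{thebibliography}
\end{document}
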